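\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\cali{\mathcal{I}}
\def\calr{\mathcal{R}}
\def\calt{\mathcal{T}}
\def\calv{\mathcal{V}}

\begin{document}

\title[A Short Proof for Vertical and Horizontal Reservations]{Why Do Four Axioms Leave Only One Rule?\\ A Short Proof for Vertical and Horizontal Reservations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\"onmez and Yenmez showed that four axioms drawn from Indian reservation law characterize the two-step meritorious horizontal choice rule. We give a short, self-contained proof of both directions of their theorem, allowing any number of categories and overlapping traits. If a selection omits someone the rule picks, then the first such individual exhibits a violation of an axiom. A selection that satisfies the axioms exists by a maximization argument, so the axioms never have to be verified for the rule itself. The only tool is a classical fact about matchings, which we prove in one paragraph.
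\end{abstract}

\maketitle

\section{Introduction}

Public positions in India are allocated by merit, subject to two kinds of affirmative action. \emph{Vertical reservations} (VR) give a protected category positions in addition to those its members win in open competition. \emph{Horizontal reservations} (HR) set floors for groups such as women and persons with disabilities. HR groups may overlap, and then even counting the protected positions that a selection fills is a matching problem.

\subsection{The Characterization of the 2SMH Choice Rule}

\citet{sy21,sy22} express the Supreme Court's mandates on these policies as four axioms and extend the axioms to overlapping groups. Their main result, Theorem 3 in \citet{sy21}, says that the \emph{two-step meritorious horizontal} (2SMH) choice rule is the one rule that satisfies all four. Their proof passes through nine lemmas and imports four results from matroid theory.

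\subsection{A Shorter Route}

We prove the same theorem from the definitions, using three observations.
\begin{enumerate}
\item The four axioms amount to a single test, applied once to each category.
\item Some selection passes the test, namely one that maximizes HR utilization, then size, then total score.
\item Every selection other than the rule's fails the test, and it fails at the first of the rule's picks that it omits.
\end{enumerate}
The second and third observations together show that the rule's selection passes. The ingredients are classical, and Section \ref{sec:lit} credits them. Our contribution is this arrangement, which removes the need for symmetric basis exchange, Gale domination, the substitutes condition, and any auxiliary matroid or choice rule.

\subsection{Organization of the Rest of the Paper}

Section \ref{sec:model} recalls the model and the axioms. Section \ref{sec:analysis} states the results and compares the argument with earlier ones. Section \ref{sec:epilogue} is a brief epilogue. The Appendix contains the complete proof.

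\section{Model and Axioms}\label{sec:model}

The model and the axioms are those of \citet{sy21}. The members of a finite set $\cali$ of individuals have distinct merit scores $\sigma(i)\in\mathbb{R}_+$. We abbreviate $S\cup\{j\}$ to $S+j$ and $S\setminus\{i\}$ to $S-i$.

\subsection{Vertical Reservations and Choice Rules}

Each individual belongs to at most one of the \textbf{reserve-eligible categories} $c\in\calr$. For $I\subseteq\cali$, let $I^c$ be the set of members of $c$ in $I$. Positions are divided among the categories in $\calv=\calr\cup\{o\}$, where $o$ is the \textbf{open category}. Category $v\in\calv$ has $q^v$ positions, and the individuals eligible for them are those in $\cali^v$, where $\cali^o=\cali$.

A \textbf{choice rule} $C$ associates with each $I\subseteq\cali$ pairwise disjoint sets $C^v(I)\subseteq I\cap\cali^v$ with $|C^v(I)|\le q^v$, one for each $v\in\calv$. A member of $I$ who lies in none of these sets is \textbf{unassigned}.

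\subsection{Overlapping Horizontal Reservations}

Each individual has an arbitrary subset of a finite set $\calt$ of \textbf{traits}. In category $v$, there are $q^v_t$ positions that are \textbf{HR-protected} for trait $t$, where $\sum_{t\in\calt}q^v_t\le q^v$.

A \textbf{trait-matching} of $Y\subseteq\cali^v$ gives distinct HR-protected positions of category $v$ to some members of $Y$, each of whom has the trait for her position. Let $n^v(Y)$ be the largest number of individuals that a trait-matching of $Y$ can match.

\subsection{The Four Axioms}

\begin{definition}\label{def:three}
Let each condition below range over all $I\subseteq\cali$, all $v\in\calv$, and all unassigned $j\in I\cap\cali^v$. A choice rule $C$
\begin{enumerate}
\item is \textbf{non-wasteful} if $|C^v(I)|=q^v$;
\item \textbf{maximally accommodates HR protections} if $n^v(C^v(I)+j)=n^v(C^v(I))$;
\item satisfies \textbf{no justified envy} if $n^v(C^v(I)-i+j)<n^v(C^v(I))$ for each $i\in C^v(I)$ with $\sigma(i)<\sigma(j)$.
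\end{enumerate}
\end{definition}

\begin{definition}\label{def:vr}
A choice rule $C$ \textbf{complies with VR protections} if the following hold whenever $I\subseteq\cali$ and $j\in C^c(I)$ for some $c\in\calr$:
\begin{enumerate}
\item $|C^o(I)|=q^o$;
\item $n^o(C^o(I)+j)=n^o(C^o(I))$;
\item $n^o(C^o(I)-i+j)<n^o(C^o(I))$ for each $i\in C^o(I)$ with $\sigma(i)<\sigma(j)$.
\end{enumerate}
\end{definition}

\section{Analysis with Overlapping HR Protections}\label{sec:analysis}

\subsection{Single-Category Analysis}

Fix a category $v\in\calv$ and a pool $X\subseteq\cali^v$. The single-category rule of S\"onmez and Yenmez selects the set $M^v(X)$ of individuals picked by the following procedure.\footnote{The original description limits Step 1 to $\sum_t q^v_t$ rounds. The limit holds automatically, since $n^v$ never exceeds this number.}

\begin{quote}
\textbf{Meritorious Horizontal Choice Rule} $M^v$\smallskip

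\noindent\textbf{Step 1:} Start with $A=\emptyset$. While some $i\in X\setminus A$ satisfies $n^v(A+i)=n^v(A)+1$, pick the highest-scoring such $i$ and add her to $A$.\smallskip

\noindent\textbf{Step 2:} Pick the other members of $X$ in decreasing order of score, until $\min\{q^v,|X|\}$ individuals have been picked in all.
\end{quote}

Definitions \ref{def:three} and \ref{def:vr} list the same three conditions, so we give them a name.

\begin{definition}\label{def:def}
A set $S\subseteq X$ with $|S|\le q^v$ is a \textbf{defensible} category-$v$ selection from $X$ if, for every $j\in X\setminus S$,
\begin{enumerate}
\item[(a)] $|S|=q^v$;
\item[(b)] $n^v(S+j)=n^v(S)$;
\item[(c)] $n^v(S-i+j)<n^v(S)$ for each $i\in S$ with $\sigma(i)<\sigma(j)$.
\end{enumerate}
\end{definition}

Thus each rejected individual can be told that no position is vacant, that she would not raise HR utilization, and that putting her in place of anyone she outscores would lower it.

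\begin{proposition}\label{prop:single}
For every $v\in\calv$ and $X\subseteq\cali^v$, there is exactly one defensible category-$v$ selection from $X$, and it is $M^v(X)$.
\end{proposition}

This is Theorem 2 of \citet{sy21}, stated one pool at a time.

\subsection{The 2SMH Choice Rule \& Its Characterization}

The two-step rule fills the open category first. It then fills each reserve-eligible category from the members who remain.

\begin{quote}
\textbf{2SMH Choice Rule} $C^{2s}$\smallskip

\noindent For $I\subseteq\cali$ and $c\in\calr$,
\[
C^{2s,o}(I)=M^o(I),\qquad C^{2s,c}(I)=M^c\big(I^c\setminus M^o(I)\big).
\]
\end{quote}

These sets are pairwise disjoint and respect eligibility and capacity, so $C^{2s}$ is a choice rule.

\begin{theorem}[S\"onmez and Yenmez]\label{thm:main}
The 2SMH choice rule satisfies non-wastefulness, maximal accommodation of HR protections, no justified envy, and compliance with VR protections. No other choice rule satisfies all four.
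\end{theorem}

When nobody has more than one trait, Step 1 picks the $q^v_t$ highest-scoring holders of each trait $t$, or all of them if there are fewer. Theorem \ref{thm:main} then becomes the characterization of the two-step minimum guarantee rule, Theorem 1 of \citet{sy21}.

\subsection{Related Literature}\label{sec:lit}

Our proof differs from the original in two respects:
\begin{enumerate}
\item it compares an arbitrary defensible selection \emph{directly} with the sequence of picks, and
\item it obtains the axioms for the rule from the mere \emph{existence} of a defensible selection.
\end{enumerate}

\citet{sy21} work with the transversal matroid of \citet{ef65}. They first characterize its greedy rule, using the domination theorem of \citet{gale68} and the symmetric exchange theorem of \citet{brualdi69}. They verify no justified envy for $M^v$ with the help of the substitutes property \citep{fleiner01}. For uniqueness, they compose a given rule with the greedy rule and apply their first characterization to the composite. Lemmas \ref{lem:extend}--\ref{lem:unique} below replace all of this. The reduction from many categories to one is their idea. We state it as an equivalence, which is only a matter of reading the definitions because condition (b) concerns one individual at a time.

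Several later papers treat the single-category problem. \citet{diy22} study matroidal objectives, and overlapping reserves with enrollment guarantees. \citet{emy26} characterize a greedy rule for distributional preferences that satisfy an upper-bound property and a symmetric exchange property. To reach Proposition \ref{prop:single} from their result, one must establish those properties for $n^v$ and identify their rule with $M^v$.

The two closest papers are \citet{at26} and \citet{diy26}. Ayg\"un and Turhan aim at the merit-optimality of $M^v$, but their lemmas also yield Proposition \ref{prop:single}. They construct an elongation of the transversal matroid and show that $M^v(X)$ is its greedy base, using submodularity and the theorems of Brualdi and Gale. Do\u{g}an, Imamura, and Yenmez recover the single-category characterization in their Corollary 1. They compare two selections that satisfy the axioms to show that there is at most one, and combine this with an existence argument and the identification of their classify-and-rank rule with $M^v$. Here Lemma \ref{lem:unique} delivers uniqueness and identification at once.

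Each of our ingredients has a precedent. Lemma \ref{lem:extend} is the classical fact behind the transversal matroid \citep{ef65}, and its proof by maximal agreement is folklore. Making an exchange at the first omitted pick is the standard way to analyze a greedy algorithm, in the tradition of \citet{kruskal56} and \citet{edmonds71}. Maximizing a distributional objective first and merit second, as in Lemma \ref{lem:exist}, appears in \citet{hkyy22}. \citet{bik25} observe that an objective of this kind rationalizes $M^v$. We do not assume this, since it follows from Lemmas \ref{lem:exist} and \ref{lem:unique} and their proofs.

\section{Epilogue: What the Characterization Rests On}\label{sec:epilogue}

Traits enter the proof only through three properties of the sets of individuals who can be matched simultaneously. These sets are closed under taking subsets, they have at most $q^v$ members, and they extend as in Lemma \ref{lem:extend}. The same proof therefore gives Theorem \ref{thm:main} when each $n^v$ is the rank function of any matroid on $\cali^v$ of rank at most $q^v$. The proof also tells an auditor whose complaint to hear: if a category's selection departs from the rule, the first individual whom the rule picks and the selection omits has a valid one.

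\appendix

\begin{center}
\textbf{\Large Appendix}
\end{center}

\section{Proofs}

No outside result is used below. Until the proof of Theorem \ref{thm:main}, fix $v\in\calv$ and $X\subseteq\cali^v$, and write $n=n^v$, $q=q^v$, and $M=M^v(X)$.

\subsection{Preliminaries on Trait-Matchings}

Call a subset of $\cali^v$ \emph{matchable} if some trait-matching matches all of its members. Subsets of matchable sets are matchable, and a matchable set has at most $\sum_t q^v_t\le q$ members. The number $n(Y)$ is the largest size of a matchable subset of $Y$, so $n$ is monotone.

Each round of Step 1 raises both $|A|$ and $n(A)$ by one. Hence $A$ is always matchable, and the candidates in a round are exactly those $i\in X\setminus A$ for whom $A+i$ is matchable.

\begin{lemma}\label{lem:extend}
If $A\subseteq Y\subseteq\cali^v$ and $A$ is matchable, then there is a matchable set $B$ with $A\subseteq B\subseteq Y$ and $|B|=n(Y)$.
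\end{lemma}

\begin{proof}
Let $\mu$ be a trait-matching that matches all of $A$. Among the trait-matchings of $Y$ that match $n(Y)$ individuals, let $\nu$ agree with $\mu$ at as many members of $A$ as possible. Suppose $\nu$ leaves some $a\in A$ unmatched. Give her the position $\mu(a)$, unmatching its holder if there is one. The number of matched individuals does not fall. We gain an agreement at $a$ and lose none, since $\mu$ gives that position to nobody else. This contradicts the choice of $\nu$. So the set $B$ of individuals matched by $\nu$ contains $A$.
\end{proof}

\subsection{Proofs of Main Results}

\subsection*{Proof of Proposition \ref{prop:single}}
The proposition is the conjunction of the next two lemmas.

\begin{lemma}\label{lem:exist}
A defensible selection from $X$ exists.
\end{lemma}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Among the subsets of $X$ with at most $q$ members, let $S$ maximize
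\[
\Big(n(S),\ |S|,\ \sum_{i\in S}\sigma(i)\Big)
\]
lexicographically. A largest matchable subset of $X$ is among the competitors, so $n(S)=n(X)$, which gives (b). If (a) failed, $S+j$ would beat $S$. If (c) failed, $S-i+j$ would beat $S$.
\end{proof}

\begin{lemma}\label{lem:unique}
If $S$ is a defensible selection from $X$, then $S=M$.
\end{lemma}

\begin{proof}\renewcommand{\qedsymbol}{$\blacksquare$}
Since $|S|\le\min\{q,|X|\}=|M|$, it suffices to show that $M\subseteq S$. Suppose not. Let $j$ be the first pick outside $S$, and let $A\subseteq S$ be the set of Step 1 picks made before $j$. By Lemma \ref{lem:extend}, extend $A$ to a matchable set $B\subseteq S$ of size $n(S)$. We contradict (c) by finding $i\in S$ with $\sigma(i)<\sigma(j)$ such that $S-i+j$ contains a matchable set of size $n(S)$.

\smallskip
\emph{Case 1: $j$ is picked in Step 1.} By Lemma \ref{lem:extend} and (b), the matchable set $A+j$ extends to a matchable set $B'\subseteq S+j$ of size $n(S+j)=n(S)$. Since $|B'|=|B|$ and $j\in B'\setminus B$, there is some $i\in B\setminus B'$. Then $i\notin A$ and $A+i\subseteq B$ is matchable, so $i$ was a candidate when $j$ was picked. Hence $\sigma(i)<\sigma(j)$, and $B'\subseteq S-i+j$.

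\smallskip
\emph{Case 2: $j$ is picked in Step 2.} Step 1 stopped at $A$, so $B=A$, as any member of $B\setminus A$ would have been a further candidate. By (a), $|S|=q\ge|M|$. Since $j\in M\setminus S$, there is some $i\in S\setminus M$. Step 2 picked $j$ while $i$ was available, so $\sigma(i)<\sigma(j)$. Finally, $B=A\subseteq M$ gives $i\notin B$, so $B\subseteq S-i+j$.
\end{proof}

This proves Proposition \ref{prop:single}. \qed

\subsection*{Proof of Theorem \ref{thm:main}}
Let $C$ be a choice rule and let $I\subseteq\cali$. At $I$, the axioms of Definition \ref{def:three} say exactly that (a)--(c) hold for $S=C^v(I)$ and each unassigned $j\in I\cap\cali^v$, in every category $v$. Definition \ref{def:vr} says exactly that they also hold for $S=C^o(I)$ and each $j\in\bigcup_{c\in\calr}C^c(I)$.

For the open category, the individuals $j$ so covered are those in $I\setminus C^o(I)$. For $c\in\calr$, they are the unassigned members of $I^c$. These form the set $\big(I^c\setminus C^o(I)\big)\setminus C^c(I)$, because a member of $c$ is eligible only for categories $o$ and $c$. Moreover, $C^c(I)\subseteq I^c\setminus C^o(I)$ and all capacities are respected, since $C$ is a choice rule. The four axioms therefore hold at $I$ if, and only if,
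\begin{enumerate}
\item $C^o(I)$ is a defensible category-$o$ selection from $I$, and
\item $C^c(I)$ is a defensible category-$c$ selection from $I^c\setminus C^o(I)$ for each $c\in\calr$.
\end{enumerate}
By Proposition \ref{prop:single}, this is equivalent to
\[
C^o(I)=M^o(I)\quad\text{and}\quad C^c(I)=M^c\big(I^c\setminus M^o(I)\big)\ \text{ for each }c\in\calr.
\]
As $I$ was arbitrary, $C$ satisfies the four axioms if, and only if, $C=C^{2s}$. \qed

\end{document}
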